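\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=3cm, right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cla}{Claim}[section]
\theoremstyle{definition}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\begin{document}

\title{Longest paths and Hamiltonian cycles in graphs with a forbidden linear forest on five vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $F$ is called a fixer if every connected graph with no induced copy of $F$ has a vertex lying on all of its longest paths.
In 2023, Long, Milans and Munaro determined the fixers on at most four vertices and asked about larger ones.
We settle their question for five vertices: a graph on at most five vertices is a fixer if and only if it is a linear forest.
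With the lemma used for the forest $P_4\cup P_1$, we also prove Nikoghosyan's conjecture that every 1-tough $(P_4\cup P_1)$-free graph on at least three vertices is Hamiltonian.
\end{abstract}

\section{Introduction}

In 1966, Gallai \cite{Gallai} asked whether every connected graph has a {\it Gallai vertex}, i.e., a vertex lying on all of its longest paths.
Walther \cite{Walther} showed that the answer is negative, and a counterexample $G_0$ on twelve vertices is obtained from the Petersen graph by splitting one vertex into three vertices of degree one (see \cite{LMM}).

The answer becomes positive when suitable induced subgraphs are excluded.
A graph is {\it $F$-free} if none of its induced subgraphs is isomorphic to $F$, and $F$ is a {\it fixer} if every connected $F$-free graph has a Gallai vertex.
We write $P_k$ for the path on $k$ vertices and $F\cup F'$ for a disjoint union.
A {\it linear forest} is a disjoint union of paths.
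Golan and Shan \cite{GolanShan} proved that $2P_2$ is a fixer, and Cerioli and Lima \cite{CerioliLima} did so for $P_4$.
Long, Milans and Munaro then began a classification.

\begin{thm}[Long et al.~\cite{LMM}]\label{thm:LMM}
Each of the following holds.
\begin{enumerate}[$(1)$]
\item Every fixer is a linear forest on at most nine vertices.
\item Every linear forest on at most four vertices is a fixer.
\item The graph $5P_1$ is a fixer.
\end{enumerate}
\end{thm}

\begin{prob}[{Long et al.~\cite[Question 23]{LMM}}]\label{prob:LMM}
Let $F\neq 5P_1$ be an induced linear forest of $G_0$ with $5\le |V(F)|\le 9$. Is $F$ a fixer?
\end{prob}

For forests on five vertices, Lima and Nikabadi \cite{LimaNikabadi} solved the version of this problem in which the claw is also excluded.
Lima, Nikabadi and Rz\c{a}\.{z}ewski \cite{LNR} showed that three vertices suffice to meet all longest paths of a connected $P_5$-free graph.
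Our first result solves Problem \ref{prob:LMM} for all forests on five vertices.

\begin{thm}\label{thm:gallai}
A graph on at most five vertices is a fixer if and only if it is a linear forest.
\end{thm}

For the fixers on at most four vertices, every vertex of maximum degree is a Gallai vertex \cite{GolanShan,LMM}.
Tang \cite{Tang} recently studied which forbidden subgraphs force this stronger property.
It fails for four of the six forests that we have to treat: in each of the following graphs, every vertex of maximum degree is missed by a longest path.
For $P_4\cup P_1$ and $P_5$, take two triangles sharing a vertex and join this vertex to the center of $K_{1,5}$.
For $2P_2\cup P_1$, replace the vertices of $P_5$ by independent sets of sizes $3,3,2,3,3$.
For $P_3\cup P_2$, take five disjoint triangles, choose two vertices in each, and join these ten vertices to seven new vertices.
The other two forests, $P_3\cup 2P_1$ and $P_2\cup 3P_1$, are the easiest ones and may overlap with \cite{Tang}; we include short proofs and claim no priority for them.

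Our second result concerns toughness.
Write $\omega(G)$ for the number of components of $G$.
Following Chv\'{a}tal \cite{Chvatal}, we call $G$ {\it $t$-tough} if every set $S$ with $\omega(G-S)\ge 2$ has at least $t\cdot\omega(G-S)$ vertices.
Being 1-tough is necessary for being Hamiltonian, and Jung \cite{Jung} proved that it is sufficient for $P_4$-free graphs on at least three vertices.
In 2013, Nikoghosyan proposed an extension.

\begin{cnj}[Nikoghosyan \cite{Nikoghosyan}]\label{cnj:N}
Every $1$-tough $(P_4\cup P_1)$-free graph on at least three vertices is Hamiltonian.
\end{cnj}

Li, Broersma and Zhang \cite{LBZ} showed that only induced subgraphs of $P_4\cup P_1$ can take the place of $P_4\cup P_1$ in this statement, and that all proper ones can.
Thus Conjecture \ref{cnj:N} is the last case of their classification.
Shan \cite{Shan23} proved its conclusion for 23-tough graphs, and this was recently improved as follows.

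\begin{thm}[Lu et al.~\cite{LWZ}]
Every $7$-tough $(P_4\cup P_1)$-free graph on at least three vertices is Hamiltonian.
\end{thm}

We prove Conjecture \ref{cnj:N}.

\begin{thm}\label{thm:ham}
A $(P_4\cup P_1)$-free graph on at least three vertices is Hamiltonian if and only if it is $1$-tough.
\end{thm}

Parts of the proof of Theorem \ref{thm:gallai} parallel the method by which Ota and Sanka \cite{OtaSanka}, refining work of Shan \cite{Shan3}, showed that 2-tough $2P_2$-free graphs are Hamiltonian.
They call a vertex co-absorbable if an optimal 2-factor can be improved once this vertex is left out.
The successors of the neighbors of such a vertex are independent, so its degree is less than the independence number.
They play this bound against the forbidden subgraph, and generate further co-absorbable vertices by rotations until a small cutset appears.
A vertex missed by a longest path behaves in a similar way, and in a graph with no Gallai vertex, every vertex is of this kind.
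For $P_4\cup P_1$, we borrow the term co-absorbable for a similar property of segments of a cycle.

We do not settle Problem \ref{prob:LMM} for six to nine vertices.
The next step would be the following.

\begin{prob}
Is every linear forest on six vertices a fixer?
\end{prob}

\section{Terminology}

All graphs are finite and simple.
In set operations we identify a subgraph $H$ with its vertex set; in particular, $|H|$ is its number of vertices.
The independence number of $G$ is $\alpha(G)$.
For $S\subset V(G)$, let $N(S)$ be the set of vertices outside $S$ having a neighbor in $S$, and let $N[S]=S\cup N(S)$.
For a vertex $x$, we write $N(x)$, $N[x]$, $d(x)=|N(x)|$ and $N_S(x)=N(x)\cap S$.

Two disjoint sets are {\it complete} to each other if all edges between them are present, and {\it anticomplete} if none is.
A vertex $x$ outside a connected subgraph $D$ is {\it mixed} on $D$ if it is neither complete nor anticomplete to $D$.
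In this case there is an induced path $xvv'$ with $v,v'\in D$.

Paths and cycles come with an orientation.
The successor and the predecessor of $x$ are $x^+$ and $x^-$, and $S^{\pm}=\{x^{\pm}\mid x\in S\}$.
On a cycle $C$, the paths from $x$ to $y$ along and against the orientation are $x\overrightarrow{C}y$ and $x\overleftarrow{C}y$.
On a path $R$, the subpath from $x$ to $y$, in whichever direction it runs, is $xRy$.
If $R$ is a path or a cycle and $S\subset V(R)$, the components of $R-S$ are the {\it $S$-segments} of $R$.
The first and the last $S$-segment of a path are its {\it $S$-tails}.

\section{Proof of Theorem \ref{thm:ham}}

We begin with Theorem \ref{thm:ham}, since the lemma behind it is needed for Theorem \ref{thm:gallai}.

Seinsche \cite{Seinsche} proved that a connected $P_4$-free graph on at least two vertices has a disconnected complement.
Since the complement of a disconnected graph is connected, this gives the following.

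\begin{obs}\label{obs:cograph}
Let $D$ be a connected $P_4$-free graph, and let $Y\subset V(D)$ induce a disconnected graph.
Then $V(D)$ has a partition into nonempty sets $A$ and $B$ such that $Y\subset A$ and $A$ is complete to $B$.
\end{obs}

Let $C$ be a cycle of a graph $G$.
We call $X\subset V(C)$ {\it non-absorbing} (for $C$ in $G$) if $|X|\ge 2$ and no path of $G$ with both ends in $X$ contains $V(C)$.
The next observation is the classical argument of Chv\'{a}tal and Erd\H{o}s \cite{CE}.

\begin{obs}\label{obs:succ}
If $X$ is non-absorbing, then no two vertices of $X$ are consecutive on $C$, the sets $X^+$ and $X^-$ are independent, and no vertex outside $C$ has two neighbors in $X^+$.
\end{obs}
\begin{proof}
If an edge of $C$ had both ends in $X$, deleting it from $C$ would give a forbidden path.
For distinct $x,y\in X$, the paths $x\overleftarrow{C}y^+$ and $x^+\overrightarrow{C}y$ partition $V(C)$.
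Hence $y^+$ and $x^+$ are not adjacent and have no common neighbor outside $C$.
The assertion on $X^-$ is symmetric.
\end{proof}

We call a subpath $L$ of $C-X$ {\it co-absorbable} (w.r.t.\ $X$) if $G$ has a path with vertex set $V(C)\setminus L$ whose two ends lie in $X$ and include every vertex of $X$ next to $L$ on $C$.
Every $X$-segment is co-absorbable.
The following lemma cuts the segments into smaller co-absorbable ones until they are separated from each other.
The repeated enlargement of $X$ is in the spirit of Woodall's hopping lemma \cite{Woodall}.

\begin{lem}\label{lem:main}
Let $X$ be non-absorbing for a cycle $C$ in a graph $G$, and suppose that $G-X$ is $P_4$-free.
Then there is a set $S$ with $X\subset S\subset V(C)$ such that
\begin{enumerate}[$(1)$]
\item $C$ has exactly $|S|$ $S$-segments, and they lie in distinct components of $G-S$;
\item every $S$-segment of $C$ is co-absorbable w.r.t.\ $X$.
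\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $|V(C)\setminus X|$.
Delete all edges that are incident with $X$ and do not belong to $C$.
This preserves the hypotheses and does not change $G-S$ for any $S\supset X$.
So we may assume that every vertex of $X$ has degree two in $G$.

If the $X$-segments lie in distinct components of $G-X$, then we take $S=X$.
Otherwise, let $D$ be a component of $G-X$ containing at least two $X$-segments, and let $L_i=a_i\overrightarrow{C}b_i$ ($1\le i\le m$) be all $X$-segments in $D$.
By Observation \ref{obs:succ}, both $\{a_1,\ldots,a_m\}$ and $\{b_1,\ldots,b_m\}$ are independent.
Apply Observation \ref{obs:cograph} to $D$ and $\{a_1,\ldots,a_m\}$ to obtain $A$ and $B$.
Every vertex of $B$ is adjacent to $a_1$ and $a_2$, and so $B\subset V(C)$ by Observation \ref{obs:succ}.

The independent set $\{b_1,\ldots,b_m\}$ lies in $A$ or in $B$.
If it lies in $B$, then $L_1$ has an edge $pq$ with $p\in A$ and $q\in B$.
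Replacing this edge of the path $C-L_2$ by $pb_2\overleftarrow{C}a_2q$, we obtain a path on $V(C)$ with both ends in $X$, a contradiction.
Thus $b_1,\ldots,b_m\in A$.
Consequently, exactly $2m\ge 4$ edges of $G$ leave $D$, and all of them join $A$ to $X$.

We next show the following.
\begin{itemize}
\item[$(*)$] If $R$ is a path containing $X$ with ends $b\in B$ and $z$, then there is a path on $V(R)$ whose ends are $z$ and a vertex of $X$.
\end{itemize}
Every vertex of $X\setminus\{z\}$ is an inner vertex of $R$, so $R$ uses both of its edges.
Hence $R$ uses all but at most one of the edges leaving $D$.
Traversed from $b$, the path $R$ therefore leaves $D$ and enters it again, along an edge $xa$ with $x\in X$ and $a\in A$.
Since $ba\in E(G)$, the path $xRb\,aRz$ proves $(*)$.

Applying $(*)$ at most twice, we can turn any path containing $X$ with both ends in $X\cup B$ into a path on the same vertex set with both ends in $X$, keeping each end that was already in $X$.
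It follows that $X\cup B$ is non-absorbing, and that a path which is co-absorbable w.r.t.\ $X\cup B$ is co-absorbable w.r.t.\ $X$.
The induction hypothesis for $X\cup B$ now gives the required set $S$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:ham}]
Only sufficiency needs a proof.
Let $G$ be a 1-tough $(P_4\cup P_1)$-free graph on at least three vertices.
Then $G$ is 2-connected.
Let $C$ be a longest cycle, and suppose that $G-C$ has a component $H$.
The set $X=N(H)$ has at least two vertices.
It is non-absorbing for $C$ in $G-H$, because a path containing $V(C)$ with both ends in $X$ could be closed through $H$ to a longer cycle.
Since $G-N[H]$ is anticomplete to $H$, it is $P_4$-free.
Let $S$ be given by Lemma \ref{lem:main} for $G-H$.
Then $G-H-S$ has at least $|S|$ components, and $H$ is a further component of $G-S$.
Hence $\omega(G-S)\ge |S|+1$, a contradiction.
\end{proof}

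\section{Proof of Theorem \ref{thm:gallai}}

Throughout this section, $G$ is a connected graph.
A {\it pair} $(P,H)$ consists of a longest path $P$ of $G$ and a component $H$ of $G-P$.
It is a pair {\it at $y$} if $y\in H$.

Given a pair $(P,H)$, let $\widehat G$ be obtained from $G-H$ by adding a vertex $\infty$ adjacent to all other vertices.
Let $\widehat C$ be the cycle formed by $P$ and $\infty$, and let $\widehat X=N(H)\cup\{\infty\}$.
Then $\widehat X$ is non-absorbing for $\widehat C$ in $\widehat G$.
Indeed, suppose that a path containing $V(\widehat C)$ has both ends in $\widehat X$.
If one end is $\infty$, extend the other end into $H$; otherwise, close the path through $H$.
In both cases, deleting $\infty$ leaves a path of $G$ longer than $P$.

The first four parts of the next lemma are standard; compare \cite{LMM}.
Part (2) is the counterpart of the degree bound for co-absorbable vertices in \cite{OtaSanka}.

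\begin{lem}\label{lem:pair}
Let $(P,H)$ be a pair, let $X=N(H)$, and let $u$ and $w$ be the first and the last vertex of $P$.
\begin{enumerate}[$(1)$]
\item $u,w\notin X$, $uw\notin E(G)$, and no two vertices of $X$ are consecutive on $P$.
\item $X^+\cup\{u\}$ and $X^-\cup\{w\}$ are independent sets in $G-N[H]$, and so $|X|\le\alpha(G)-2$. No vertex outside $P$ has two neighbors in $X^+\cup\{u\}$.
\item If $H$ contains a path $T$ and a vertex complete to $T$, then both $X$-tails of $P$ have more than $|T|$ vertices.
\item If $|H|\ge 2$, then $\{u,u^+,w\}$ induces $P_2\cup P_1$ in $G-N[H]$.
\item If $G-N[H]$ is $P_4$-free, then there is a set $S$ with $X\subset S\subset V(P)$ such that $P$ has exactly $|S|+1$ $S$-segments, they lie in distinct components of $G-S$, and $(3)$ holds for the $S$-tails as well.
\end{enumerate}
\end{lem}
\begin{proof}
If $uw\in E(G)$, then some path on $V(P)$ ends in $X$ and extends into $H$.
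The rest of (1) and (2) is Observation \ref{obs:succ} for $\widehat X$.

In (3), the path $T$ and the additional vertex span a cycle or an edge.
So every vertex of $H$ starts a path in $H$ with more than $|T|$ vertices.
Hence $|L|>|T|$ for every $L\subset V(P)$ such that some path on $V(P)\setminus L$ has an end in $X$.
This proves (3).
If $|H|\ge 2$, we may take $|T|=1$.
Then $u^+\notin X$ by (3), and $u^+w\notin E(G)$, since otherwise we could take $L=\{u\}$.
This proves (4).

For (5), let $S\cup\{\infty\}$ be given by Lemma \ref{lem:main} for $\widehat X$.
An $S$-tail $L$ of $P$ is co-absorbable and is next to $\infty$ on $\widehat C$.
Deleting the end $\infty$ of the corresponding path leaves a path on $V(P)\setminus L$ with an end in $X$, so the proof of (3) applies.
\end{proof}

\begin{lem}\label{lem:closure}
Let $(P,H)$ be a pair at $y$ and let $W\subset N(y)$.
If the vertices of $N(W)\setminus N[y]$ can be matched to distinct neighbors in $W$, then $W\subset H$.
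\end{lem}
\begin{proof}
Suppose that $W_P=W\setminus H$ is not empty.
We have $W_P\subset N(H)$.
By Lemma \ref{lem:pair}(1), the set $Z=W_P^+\cup W_P^-$ has more than $|W_P|$ vertices and avoids $N[H]$.
In particular, $Z\subset N(W)\setminus N[y]$, and the vertices matched to $Z$ are not in $H$.
So they lie in $W_P$, a contradiction.
\end{proof}

\begin{obs}\label{obs:hall}
If $I$ is a maximum independent set and $T$ is an independent set disjoint from $I$, then $|N(T)\cap I|\ge |T|$.
\end{obs}

This holds because $(I\setminus N(T))\cup T$ is independent.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:gallai}.}
By Theorem \ref{thm:LMM}, it suffices to show that each linear forest $F\ne 5P_1$ on five vertices is a fixer.
Suppose that $G$ is a connected $F$-free graph with no Gallai vertex.
Then there is a pair at every vertex of $G$, and $\alpha=\alpha(G)\ge 5$ by Theorem \ref{thm:LMM}(3).
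The letters $u$ and $w$ denote the first and the last vertex of the path under consideration.

\begin{case}
$F=P_4\cup P_1$.
\end{case}

Lemma \ref{lem:pair}(5) applies to every pair.
Choose a pair $(Q,K)$ with $|K|$ maximum, and let $S$ be the corresponding set.
Then $G-S$ has at least three components, one of which is $K$, and every vertex of $S$ has neighbors in at least two of them.

\begin{cla}\label{cla:unmixed}
No vertex of $S$ is mixed on a component of $G-S$.
\end{cla}
\begin{proof}
Suppose that $y\in S$ is mixed on a component $D$, and let $yvv'$ be an induced path with $v,v'\in D$.
Take a neighbor $c$ of $y$ in another component $D'$.
Since $cyvv'$ is an induced $P_4$, the vertex $y$ is complete to every component other than $D$ and $D'$.
Repeating this with $c$ in a third component, we see that $y$ is complete to $W=V(G)\setminus(S\cup D)$.

At most one $S$-segment of $Q$ lies in $D$.
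Match the vertices of $S$ preceding this segment, if it exists, to their predecessors on $Q$, and all other vertices of $S$ to their successors.
This matches $S\supset N(W)$ into $W$.
Let $(P,H)$ be a pair at $y$.
By Lemma \ref{lem:closure}, $W\cup\{y\}\subset H$, and hence $S\subset N[H]$.
The maximality of $|K|$ gives $D=K$.

Let $S'$ be given by Lemma \ref{lem:pair}(5) for $(P,H)$.
Let $L$ and $L'$ be the $S'$-tails of $P$, and let $T$ be an $S$-tail of $Q$.
As $T\subset W$, we have $|L|>|T|$.
The paths $L$ and $L'$ avoid $N[H]$, so they lie in $K$, and they are anticomplete to each other.
The graph $K$ is $P_4$-free, being anticomplete to $T$.
By Observation \ref{obs:cograph}, some vertex of $K$ is complete to $L$.
Now Lemma \ref{lem:pair}(5) for $(Q,K)$ gives $|T|>|L|$, a contradiction.
\end{proof}

Choose $y\in N(K)$ so that $W=N(y)\setminus S$ is maximal under inclusion.
By Claim \ref{cla:unmixed}, $W$ is a union of components of $G-S$ and contains $K$.
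In particular, no $s\in S$ satisfies $N(s)\setminus S\supsetneq W$.
Put $J=V(G)\setminus(S\cup W)$.
Let $(P,H)$ be a pair at $y$, and let $S'$ be given by Lemma \ref{lem:pair}(5) for this pair.
The set $W_P=W\setminus H$ lies in $N(H)\subset S'$, and it is not empty by the maximality of $|K|$.

Let $Z$ consist of the successors on $P$ of the vertices of $W_P$ and the predecessor of the first of them.
These $|W_P|+1$ vertices avoid $N[H]$ and lie in distinct components of $G-S'$.
Also, $Z\subset N(W)\subset S$.

If $J\subset S'$, then $V(P)\setminus S\subset S'$.
In that case both ends of $P$, and one of any two consecutive vertices of $P$, are in $S$, which gives $|P|\le 2|S|-1<|Q|$.
So there is a vertex $j\in J\setminus S'$.
It has at most one neighbor in $Z$, and hence $Z_1=Z\setminus N(j)$ satisfies $|Z_1|\ge |W_P|\ge 1$.

Suppose that some $z\in Z_1$ has a neighbor in $J$.
By the choice of $y$, there is $a\in W\setminus N(z)$.
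Let $t\in W_P$ be a neighbor of $z$.
By Claim \ref{cla:unmixed}, $a$ and $t$ lie in different components of $G-S$, so $aytz$ and $j$ induce $F$.
Thus $Z_1$ is anticomplete to $J$.
The vertices next to $Z_1$ on $Q$ therefore lie in $W$, and in fact in $W_P$, because $Z_1$ avoids $N[H]$.
There are at least $|Z_1|+1>|W_P|$ of them, a contradiction.

\begin{case}
$F=P_3\cup P_2$.
\end{case}

The next claim is proved by closing a set of ends under rotations, as in P\'{o}sa \cite{Posa} and in the construction of the set $U^\infty$ in \cite{OtaSanka,Shan3}.

\begin{cla}\label{cla:trivial}
Every pair $(P,H)$ satisfies $|H|=1$.
\end{cla}
\begin{proof}
If $|H|\ge 2$, then both $H$ and $G-N[H]$ contain an edge by Lemma \ref{lem:pair}(4), and so both are $P_3$-free. Hence
\begin{equation}\label{eq:complete}
\text{if $(P,H)$ is a pair with $|H|\ge 2$, all components of $G-N(H)$ are complete.}
\end{equation}
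Suppose that $(Q,K)$ is a pair with $|K|\ge 2$, and put $X=N(K)$ and $k=|X|$.
We call the components of $G-X$ {\it cells}, and a cell is {\it large} if it has at least two vertices.
Segments and tails are taken with respect to $X$.
By Lemma \ref{lem:pair}(2), the segments of $Q$ lie in distinct cells, so each $x\in X$ has neighbors in three cells.
Thus, for any cell $D$, the vertex $x$ is the center of an induced $P_3$ with both ends in other cells.
It follows that $x$ has at most one non-neighbor in $D$.
In particular, $N(D)=X$ for every large cell $D$.

Call a longest path {\it regular} if it contains $X$ and is disjoint from some large cell.
Such a path forms a pair with this cell.
So it has $k+1$ segments, they lie in distinct cells, and its tails have at least two vertices.
A segment with at least two vertices is a whole cell, since any further vertex of the cell could be inserted into it.

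Fix a longest path $P$ missing a vertex $y\in X$.
Then $P-X$ has at most $k$ components.
If $P$ were disjoint from two large cells, the component of $G-P$ containing $y$ would contain an induced $P_3$, contrary to \eqref{eq:complete}.
So there are at most $k+1$ large cells, including $K$.
Hence some segment of $Q$ is a cell $\{j\}$.
Let $y_1$ and $y_2$ be the vertices next to $j$ on $Q$.

Let $R$ be a regular path.
Its first and last vertices in $X$ are its {\it outer} vertices.
A large cell is {\it free} if it is a tail of $R$ or is disjoint from $R$.
Suppose that $R$ has a one-vertex segment $c$.
Deleting $c$ and the two tails leaves two disjoint paths, whose ends are $c^-$, $c^+$ and the outer vertices.
Let $D$ be a free cell, and take three free cells including $D$ and both tails.
If an end of one path and an end of the other had distinct neighbors in $D$, we could join the two paths through all of $D$ and attach the other two cells at the remaining ends.
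This would lose one vertex and gain at least two.
Therefore $c^-$, $c^+$ and the outer vertices all have the same unique neighbor in $D$, and consequently $|D|=2$.

If a cell has two vertices and exactly one of them is adjacent to $y_1$, we call that vertex a {\it base} and the other one a {\it tip}.
Let $\mathcal R$ be the set of regular paths having $y_1jy_2$ as a subpath.
Applying the last paragraph first to $j$ and then to an arbitrary one-vertex segment, we obtain the following for every $R\in\mathcal R$.
\begin{itemize}
\item[$(**)$] Each free cell consists of a base and a tip. The outer vertices, and the vertices next to one-vertex segments, are adjacent to this base and not to this tip.
\end{itemize}
In particular, the first vertex $u$ of $R$ is a tip and $u^+$ is a base.
Consider the following operations on $R\in\mathcal R$.
\begin{enumerate}[(a)]
\item Reverse the orientation.
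\item Replace the first tail by a large cell disjoint from $R$.
\item If $z\in X$ is adjacent to $u$, replace $R$ by $z^-Ru\,zRw$.
\item If $c$ is a one-vertex segment and $c'$ is another vertex of its cell, replace $R$ by $c'\,cRu^+\,c^+Rw$.
\end{enumerate}
Each of them produces a member of $\mathcal R$; here $(**)$ shows that $z\notin\{y_1,y_2\}$ in (c) and that $u^+c^+\in E(G)$ in (d).
Let $\mathcal Q$ be the set of paths obtainable from $Q$ by sequences of these operations.
Let $U$ be the set of their ends, and let $Z=N(U)\cap X$.
All vertices of $U$ are tips.

For each $x\in X$, the number of vertices of $U$ next to $x$ is the same on all paths of $\mathcal Q$.
Indeed, the only change next to a vertex of $X$ is that a base is replaced by a base in (b) and (d), and that $z^-\in U$ is replaced by $u\in U$ in (c).

Let $z\in Z$, and take $R\in\mathcal Q$ whose first vertex $u$ is adjacent to $z$.
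By $(**)$, $z$ is not outer, and by (c), $z^-\in U$.
Using (b), (a) and (b), we can move the cell of $u$ to the opposite end of $R$, after which (c) gives $z^+\in U$.
Thus both vertices next to $z$ belong to $U$ on $R$, and hence also on $Q$.

Call an edge inside a cell a {\it $U$-edge} if it has an end in $U$.
On any path using such an edge, its end in $U$ is an end of the path or is next to a vertex of $Z$.
So every path has at most $2|Z|+2$ $U$-edges.
By (d), a one-vertex segment of $Q$ in a large cell is a base.
Hence every vertex of $U\cap Q$ is incident with a $U$-edge of $Q$.
It follows that the two ends of $Q$ and the vertices next to $Z$ on $Q$ give $2|Z|+2$ distinct $U$-edges of $Q$.
Moreover, by (b) and (d), every large cell $D$ disjoint from $U$ is a segment of $Q$, so $Q$ has $|D|-1$ edges in it.

Writing $e(R)$ for the number of edges of a path $R$ inside cells, we conclude that $e(P)\le e(Q)$. Hence
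\[|P|\le (k-1)+k+e(P)<k+(k+1)+e(Q)=|Q|,\]
a contradiction.
\end{proof}

Let $I$ be a maximum independent set and let $m=\max_{x\notin I}|N_I(x)|\ge 1$.
Call a vertex {\it heavy} if it has $m$ neighbors in $I$.

\begin{cla}\label{cla:heavy}
Let $z$ be heavy, and let $x\notin I\cup N[z]$ satisfy $N_I(x)\not\subset N_I(z)$.
Then $|N_I(x)\setminus N_I(z)|=|N_I(z)\setminus N_I(x)|=1$. In particular, $x$ is heavy.
\end{cla}
\begin{proof}
Both differences are nonempty because $z$ is heavy.
Two vertices of one difference, a vertex of the other, $x$ and $z$ would induce $F$.
\end{proof}

Choose a heavy vertex $y$ with $d(y)$ as large as possible.
By Claim \ref{cla:trivial}, there is a pair $(P,\{y\})$.
Put $A=N_I(y)$, $B=N(y)\setminus I$ and $J=I\setminus A$, so that $d(y)=m+|B|$.
Let $Z=N(J)\setminus N[y]$.
By Claim \ref{cla:heavy}, each $z\in Z$ is heavy and satisfies
\[N_I(z)=(A\setminus\{a_z\})\cup\{j_z\}\quad\text{for some $a_z\in A$ and $j_z\in J$.}\]
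The set $T=N(y)^+\cup\{u,y\}$ is independent by Lemma \ref{lem:pair}(2).

\begin{cla}\label{cla:crown}
There are distinct $z_1,z_2\in T\cap Z$ with $j_{z_1}=j_{z_2}$. Moreover, $\{u\}\cup B^+\cup B^-\subset J$.
\end{cla}
\begin{proof}
The set $T\setminus I$ contains the $m+1$ vertices of $A^+\cup\{y\}$.
By Observation \ref{obs:hall}, there is $z_1\in T\cap Z$.
Put $a=a_{z_1}$, $j=j_{z_1}$ and $z_2=a^+$.
The induced path $yaz_2$ is not anticomplete to the edge $z_1j$, and the only possible edge between them is $z_2j$.
So $z_2\in T\cap Z$, $j_{z_2}=j$ and $a_{z_2}\ne a$.

If some $z\in T\cap Z$ had $j_z\ne j$, Claim \ref{cla:heavy} would give both $a_z=a_{z_1}$ and $a_z=a_{z_2}$.
Thus $N(T\setminus I)\cap I\subset A\cup\{j\}$, and Observation \ref{obs:hall} yields $T\setminus I=A^+\cup\{y\}$.
Hence $\{u\}\cup B^+\subset J$.
Reversing $P$, we also get $B^-\subset J$.
\end{proof}

Put $j=j_{z_1}$, and note that $j\notin T$.
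Let $c$ be the first vertex of $P$ outside $J\cup B$; it exists since $A\neq\emptyset$.
By Claim \ref{cla:crown}, the path $uPc^-$ alternates between $J\cap T$ and $B$, and has both ends in $J\cap T$.
So $c\in Z\setminus T$ and $j_c=c^-\ne j$.
Considering the induced path $z_1jz_2$ and the edge $cc^-$, we see that $c$ is adjacent to $z_1$ or $z_2$.
If $c$ were complete to $B$, then $d(c)\ge m+|B|+1$, contrary to the choice of $y$.

Let $x\in B$ be non-adjacent to $c$.
Since $x^-,x^+\in J$, Claim \ref{cla:heavy} shows that $x$ is heavy, that $c^-\in\{x^-,x^+\}$, and that $N_J(x)=\{x^-,x^+\}$.
Thus $x=c^{--}$, and $x^-,x^+\in T$.
Neither of these two vertices is adjacent to $z_1$ or $z_2$, so $x$ is adjacent to both $z_1$ and $z_2$ by Claim \ref{cla:heavy}.
By the same claim, a vertex $b\in B\setminus N[x]$ has $b^-$ or $b^+$ in $\{x^-,x^+\}$, which forces $b=x^{--}$.
Counting the neighbors of $x$ in $I$, in $B$ and in $\{y,z_1,z_2\}$, we obtain
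\[d(x)\ge m+(|B|-2)+3>d(y),\]
a contradiction.

\begin{case}
$F=2P_2\cup P_1$.
\end{case}

By Lemma \ref{lem:pair}(4), every pair $(P,H)$ has $|H|=1$.
Let $I$ be a maximum independent set, choose $y\notin I$ with $m=|N_I(y)|$ maximum, and take a pair $(P,\{y\})$.
We work on the cycle $C=\widehat C$, for which $\widehat X=N(y)\cup\{\infty\}$ is non-absorbing.
In $G$, put $J=I\setminus N(y)$ and $Z=N(J)\setminus N[y]$.
If $z\in Z$ is adjacent to $j\in J$, then the choice of $y$ gives a vertex $a\in N_I(y)\setminus N(z)$, and the edges $ya$ and $zj$ induce $2P_2$.
Since $G$ is $F$-free, it follows that $Z$ is complete to $J$.

\begin{cla}\label{cla:special}
Each of $\widehat X^+$ and $\widehat X^-$ contains at least two vertices of $Z$ and no vertex of $J$.
Moreover, $J\subset V(P)$ and $J^+\cup J^-\subset Z$.
\end{cla}
\begin{proof}
The set $T=\widehat X^+\cup\{y\}$ is independent in $G$ and has at least $m+2$ vertices.
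By Observation \ref{obs:hall}, $|T\setminus(I\cup Z)|\le m$.
Since $N_I(y)^+\cup\{y\}\subset T\setminus I$, the set $T$ meets $Z$.
As $Z$ is complete to $J$, we get $T\cap J=\emptyset$.
So $T\cap I=\emptyset$ and $|T\cap Z|\ge 2$.
The same argument applies to $\widehat X^-$.
Now $J\subset V(P)$ by Lemma \ref{lem:pair}(2).
The vertices next to $J$ on $C$ are not in $\widehat X$, and hence they are in $Z$.
\end{proof}

Call an edge of $C$ {\it special} if it joins $\widehat X$ to $Z$, and {\it positive} if in addition it is oriented from $\widehat X$ to $Z$.
By Claim \ref{cla:special}, there are at least four special edges and at least two positive ones, and $J\ne\emptyset$.
Fix a positive edge, and let $j_0$ be the last vertex of $J$ before it on $C$.

\begin{cla}\label{cla:indep}
The set $\widehat X^+\cup(J\setminus\{j_0\})^+$ is independent.
\end{cla}
\begin{proof}
First suppose that $i^+j^+\in E(G)$ with $i,j\in J$.
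The path $R=i\overleftarrow{C}j^+i^+\overrightarrow{C}j$ contains all special edges.
After reversing $R$ and interchanging $i$ and $j$ if necessary, we may assume that it traverses two special edges $x_1z_1$ and $x_2z_2$, in this order, from $\widehat X$ to $Z$.
Then
\[x_1Ri\,z_2Rj\,z_1Rx_2\]
is a path on $V(C)$ with both ends in $\widehat X$, a contradiction.

Next suppose that $j^+x^+\in E(G)$ with $j\in J$ and $x\in\widehat X$, and put $R=j\overleftarrow{C}x^+j^+\overrightarrow{C}x$.
If $R$ traversed a special edge $x'z$ from $\widehat X$ to $Z$, then $x'Rj\,zRx$ would be a path on $V(C)$ with both ends in $\widehat X$.
So all positive edges lie on $x\overrightarrow{C}j$.
Let $x'z$ be the last of them.
It differs from $xx^+$, and $R$ traverses it from $z$ to $x'$.
Suppose that some $i\in J$ lies on $x'Rx$.
By Claim \ref{cla:special}, $i\neq x^+$ and the successor $z'$ of $i$ on $R$ is in $Z$.
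Then
\[x'Ri\,zRj\,z'Rx\]
is again a path on $V(C)$ with both ends in $\widehat X$.
Hence all of $J$ lies on $z\overrightarrow{C}j$, which contains no positive edge.
This means that $j=j_0$.
\end{proof}

Adding $y$ to the set in Claim \ref{cla:indep}, we obtain an independent set of $G$ with $d(y)+|J|+1>|I|$ vertices, a contradiction.

\begin{case}
$F=P_5$.
\end{case}

Here Lemma \ref{lem:closure} is combined with a degree comparison as in \cite{GolanShan} and with the choice of a component containing a longest path as in \cite{LNR}.
Choose a pair $(Q,K)$ with $|N[K]|$ maximum.
Since there is a pair at every vertex, $|N[v]|\le |N[K]|$ for all $v\in V(G)$.
Put $X=N(K)$ and $M=G-N[K]$, and take successors on $Q$.
Extend $X^+$ to an independent set $I$ by adding a vertex of $N(X)$ from each component of $M$ disjoint from $X^+$.
Let $T$ be a longest path of $M$, lying in the component $D$.
Some vertex of $X$ has a neighbor in $I\cap D$, so we can choose such a vertex $y$ for which $N_I(y)$ is maximal under inclusion among all sets $N_I(x)$ with $x\in X$.
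Put $W=N(y)\cap M$.

Let $x\in X\setminus N[y]$.
If $N_I(x)\not\subset N_I(y)$, then there are $a\in N_I(x)\setminus N(y)$ and $a'\in N_I(y)\setminus N(x)$.
Together with a shortest path from $x$ to $y$ through $K$, they induce a path on at least five vertices.
Therefore $x^+\in W$ for every $x\in X\setminus N(y)$, including $x=y$.
This gives $|N[y]\setminus K|\ge |X|+1$, so $y$ is mixed on $K$.
As $G$ is $P_5$-free, $y$ is mixed on no component of $M$.
Thus $D\subset W$ and $N(W)\subset X$.

Let $(P,H)$ be a pair at $y$.
Lemma \ref{lem:closure}, applied with the edges $xx^+$, gives $W\subset H$, and hence $X\cup N[y]\subset N[H]$.
Let $L$ be an $N(H)$-tail of $P$.
By Lemma \ref{lem:pair}(3), $|L|>|T|$, so $L$ does not lie in $M$.
Hence it lies in a component $D'$ of $K-N(y)$.
Take $h\in K\cap N(y)$ with a neighbor in $D'$.
If $h$ were mixed on $D'$, the path $y^+yh$ would extend to an induced $P_5$.
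So $h$ is complete to $L$.
By Lemma \ref{lem:pair}(3), the $X$-tails of $Q$ are paths in $M$ with more than $|L|>|T|$ vertices, a contradiction.

\begin{case}
$F=P_3\cup 2P_1$.
\end{case}

Let $I$ be a maximum independent set, and let $S$ be the set of vertices with at least two neighbors in $I$.
Each of them has at least $\alpha-1$ neighbors in $I$.
For $i\in I$, the vertex $i$ and the vertices whose only neighbor in $I$ is $i$ form a clique, because $I$ is maximum.
These cliques partition $V(G)\setminus S$.
An edge between two of them would give an induced $P_3$ anticomplete to $\alpha-2$ vertices of $I$.
So they are the components $D_1,\ldots,D_\alpha$ of $G-S$, and $S\neq\emptyset$.
Each $s\in S$ is complete to all but at most one of them.
Otherwise $s$, two non-neighbors in different components, and two neighbors in $I$ outside these components would induce $F$.

Take $s\in S$ and a pair $(P,H)$ at $s$, and put $X=N(H)$.
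The graph $H$ is complete, since it is anticomplete to the independent set $\{u,w\}$.
At least $\alpha-1$ of the cliques $D_i$ lie in $H\cup X$, at most one of them meets $H$, and $|X|\le\alpha-2$.
So we may assume that $D_1\subset H$ and $X=D_2\cup\cdots\cup D_{\alpha-1}$, where $D_2,\ldots,D_{\alpha-1}$ are single vertices.
The set $S_0=S\cap P$ is anticomplete to $D_1$, and hence complete to $X\cup D_\alpha$.
It contains $X^+\cup X^-$.
By Lemma \ref{lem:pair}(2), it follows that $D_\alpha\subset V(P)\setminus\{u,w\}$.

Let $L$ be a maximal subpath of $P$ in $D_\alpha$.
Both vertices next to $L$ on $P$ lie in $S_0$; let $z$ be the one following $L$.
For any $x\in X$, we can interchange the positions of $x$ and $L$ on $P$.
Lemma \ref{lem:pair}(2) for the resulting path shows that $z$ has no neighbor in $(X^+\setminus\{x^+\})\cup\{u\}$.
Since $|X|\ge 2$, the set $X^+\cup\{u,z,s\}$ is independent.
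It has $\alpha+1$ vertices, a contradiction.

\begin{case}
$F=P_2\cup 3P_1$.
\end{case}

Suppose that a pair $(P,H)$ has $|H|\ge 2$.
Then $\alpha(G-N[H])\le 2$, so $|N(H)|=1$ by Lemma \ref{lem:pair}(2).
Also, $H$ is complete by Lemma \ref{lem:pair}(4).
This gives $\alpha\le 4$, a contradiction.
Hence every pair has $|H|=1$, and every vertex has degree at most $\alpha-2$.

A vertex outside a maximum independent set has a neighbor in it, and therefore at most two non-neighbors in it.
So it has exactly $\alpha-2$ neighbors, all in that set.
Thus every maximum independent set is one side of a bipartition of $G$.
Let $I$ be such a set, let $y\notin I$, take a pair $(P,\{y\})$, and put $X=N(y)\subset I$.
Then $X^+\cup\{u,y\}$ is also a maximum independent set, and as $G$ is connected, it equals $V(G)\setminus I$.
Each of the two vertices of $I\setminus X$ has $\alpha-2\ge 3$ neighbors in $X^+\cup\{u\}$, so it lies on $P$ by Lemma \ref{lem:pair}(2).
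One of them differs from $w$.
Its successor is outside $I$ and hence in $X^+$, a contradiction.

\medskip
All six cases are impossible, and Theorem \ref{thm:gallai} follows. \qed

\end{document}
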